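\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}

\title[A nearly optimal bound for $h^{1,1}$]{A nearly optimal bound for the Hodge number $h^{1,1}$ of irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth complex projective surface of irregularity $q\geq 3$ with no irrational pencil of genus $>q/2$ is shown to satisfy $h^{1,1}>2q+\frac13(q-2)^2$. Products of curves suggest that the right constant is $\frac12$. This is false: a ball quotient with $q=10$ and $h^{1,1}=45$ rules out every constant larger than $\frac{25}{64}$. We also list all surfaces of general type with $q\geq 8$ and $h^{1,1}<4q-3$, with no assumption on their pencils.
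\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a smooth connected complex projective surface, with irregularity $q$, geometric genus $p_g$ and $\chi=1-q+p_g$. An \emph{irrational pencil of genus $b$} is a surjective morphism with connected fibres from $S$ to a smooth curve of genus $b\geq1$.

Our main result is the following.

\begin{theorem}\label{main}
If $q\geq 3$ and $S$ has no irrational pencil of genus $>q/2$, then
$$h^{1,1}\;>\;2q+\frac{(q-2)^2}{3}\;=\;1+\frac{(q+1)^2}{3}.$$
\end{theorem}

The closest earlier result is due to Causin, Mendes Lopes and Pirola \cite{CMP}. For surfaces of general type with no irrational pencil of genus $\geq2$ and with $q=2^k+1$, they proved
\begin{equation}\label{cmp}
h^{1,1}\geq 4q-3.
\end{equation}
The other published bounds known to us for surfaces without such pencils are also linear in $q$. Recall that
\begin{equation}\label{euler}
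h^{1,1}-2q=c_2-2\chi=10\chi-K_S^2 .
\end{equation}
The Bogomolov--Miyaoka--Yau inequality $c_2\geq3\chi$ therefore gives $h^{1,1}\geq p_g+q+1$, and the Castelnuovo--de Franchis inequality turns this into $h^{1,1}\geq 3q-2$. Lazarsfeld and Popa \cite{LP} obtained $3q-1$ for odd $q$. The same bound for all $q\geq6$ follows from the recent work of Du and Ling \cite{DL}.

When $S$ does carry an irrational pencil of genus $b$, Lu, Tan, Yu and Zuo \cite[Theorem 1.3]{LTYZ} showed that $h^{1,1}\geq 2b(q-b)+2$, that is,
\begin{equation}\label{ltyz}
h^{1,1}-2q\geq 2(b-1)(q-b-1).
\end{equation}
Combining this with Theorem \ref{main}, we can remove both the condition $q=2^k+1$ and the condition on pencils from \eqref{cmp} once $q\geq 8$.

\begin{theorem}\label{class}
Let $S$ be of general type with $q\geq8$. Then $h^{1,1}\geq 4q-3$, except precisely in the following cases:
\begin{itemize}
\item[(i)] $S$ is the product of two curves of genera $2$ and $q-2$, blown up at most twice;
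\item[(ii)] $S=(C\times B')/(\bZ/2)$, where the action is diagonal, $C$ has genus $2$ and elliptic quotient, and $B'$ has genus $2q-3$ and is acted on freely.
\end{itemize}
\end{theorem}

A product of two curves of genus $q/2\geq2$ satisfies the hypothesis of Theorem \ref{main} and has $h^{1,1}=2q+\frac12(q-2)^2$. This is also the value of the bound \eqref{ltyz} at $b=q/2$, so one might expect these products to minimize $h^{1,1}$. They do not always do so.

\begin{theorem}\label{example}
There is a smooth compact ball quotient with $q=10$ and $h^{1,1}=45$ which has no irrational pencil of genus $>5$.
\end{theorem}

For $q=10$, Theorem \ref{main} gives $h^{1,1}\geq42$, while the product has $h^{1,1}=52$. Thus the best constant $c$ for which $h^{1,1}\geq 2q+c(q-2)^2$ holds under the hypothesis of Theorem \ref{main} satisfies
$$\tfrac13\leq c\leq\tfrac{25}{64}.$$
We do not determine $c$. The example has pencils of genus $2$, so a larger constant may hold when these are excluded. For surfaces with no irrational pencil of genus $\geq 2$, our results compare with the earlier ones as follows:
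\begin{itemize}
\item[-] for $q=3,4,5$ we recover the bounds $9$, $11$, $17$ of Causin and Pirola \cite{CP};
\item[-] for $q=6,7$ the bounds $17$, $20$ become $19$, $24$ (Proposition \ref{sphere}); these are the only values of $q$ for which the validity of \eqref{cmp} remains undecided;
\item[-] for $q=8,9,17$, for instance, the bounds $23$, $33$, $65$ become $29$, $35$, $110$.
\end{itemize}

Following \cite{CP} and \cite{CMP}, we represent the $(1,1)$-classes coming from the Albanese variety by hermitian matrices. Those papers study the inertia of the matrices whose class vanishes. We estimate instead the rank of the intersection form, using that it is an average of $2\times2$ determinants.

Let $\cH$ be the real space of $q\times q$ hermitian matrices, with the scalar product $\langle X,Y\rangle=\tr XY$. We identify symmetric bilinear forms on $\cH$ with self-adjoint operators. For a $2$-dimensional subspace $W\subset\bC^q$, let $P_W\in\cH$ be the orthogonal projection onto $W$, and let $X_W$ be the endomorphism $P_WX|_W$ of $W$.

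\begin{proposition}\label{linear}
Let $\mu$ be a finite positive measure on the Grassmannian of $2$-planes of $\bC^q$, and define a symmetric bilinear form on $\cH$ by
$$Q(X,X)=\int\det (X_W)\,d\mu(W).$$
Assume that $Q(I,X)=q\tr X$ for all $X$, and that $Q(X,X)\leq0$ whenever $\tr X=0$. Then
$$\rk Q\geq 1+\frac{(q+1)^2}{3}.$$
If equality holds, then $G(X,Y):=\tr X\tr Y-Q(X,Y)$, viewed as an operator, satisfies $G^2=\frac{3q}{q+1}G$, and $GP_W=0$ for $\mu$-almost every $W$.
\end{proposition}

Section \ref{forms} shows that, in a suitable basis of $1$-forms, the intersection form satisfies these assumptions. Section \ref{proofs} contains the proofs of Proposition \ref{linear} and Theorem \ref{main}. The example is described in Section \ref{ball}, and Theorem \ref{class} is deduced in Section \ref{appl}.

\section{Intersection form and Hermitian matrices}\label{forms}

In this section $q\geq3$. Put $V=H^0(S,\Omega^1_S)$. We use the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV} in the following form: if the wedge product vanishes on a subspace of $V$ of dimension $d\geq2$, then $S$ has an irrational pencil of genus $\geq d$.

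By the Hodge index theorem, $H^{1,1}(S)_\bR$ has signature $(1,h^{1,1}-1)$. Fix a K\"ahler class $w_0$ with $w_0^2=1$. The set
$$\Sigma=\{\ell\in H^{1,1}(S)_\bR:\ \ell^2=0,\ \ell\cdot w_0=1\}$$
is a sphere of dimension $h^{1,1}-2$. For $\ell,\ell'\in\Sigma$ one has $\ell\cdot\ell'\geq0$, with equality only if $\ell=\ell'$.

For $0\neq\alpha\in V$, the class $c(\alpha)=[i\alpha\wedge\bar\alpha]$ is a positive multiple of a point of $\Sigma$. Moreover
\begin{equation}\label{wedge}
c(\alpha)\cdot c(\beta)=\int_S\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}
\end{equation}
vanishes only if $\alpha\wedge\beta=0$.

These remarks already give a bound that is useful for small $q$ and contains \eqref{cmp}. Non-embedding theorems were applied to spaces of hermitian matrices in a similar way in \cite{HMW}.

\begin{proposition}\label{sphere}
Assume that $S$ has no irrational pencil of genus $\geq2$, and let $s$ be the number of ones in the binary expansion of $q-1$. Then $h^{1,1}\geq 4q-1-2s$. If $q=7$, then $h^{1,1}\geq24$.
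\end{proposition}

\begin{proof}
Consider the map $\bP(V)\to\Sigma$ that sends the line spanned by $\alpha$ to $c(\alpha)/(c(\alpha)\cdot w_0)$. If $\alpha,\beta$ are linearly independent, then $c(\alpha)\cdot c(\beta)>0$ by \eqref{wedge}, so the map is injective. The derivative of $c$ at $\alpha$ in the direction $\beta$ is $[i\alpha\wedge\bar\beta+i\beta\wedge\bar\alpha]$. This class has square $-2c(\alpha)\cdot c(\beta)<0$, so it is not a multiple of $c(\alpha)$. Hence the map is a smooth embedding.

It is not onto, because $\bC\bP^{q-1}$ is not a sphere. Therefore $\bC\bP^{q-1}$ embeds in $\bR^{h^{1,1}-2}$. By Atiyah and Hirzebruch \cite{AH}, it does not embed in $\bR^{4(q-1)-2s}$. By Mayer \cite{Ma} (see also \cite{HMW}), $\bC\bP^6$ does not embed in $\bR^{21}$.
\end{proof}

Now choose a basis $\alpha_1,\dots,\alpha_q$ of $V$. For complex $q\times q$ matrices $X=(x_{jk})$ and $Y$, put
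$$\omega_X=i\sum_{j,k}x_{jk}\,\alpha_j\wedge\bar\alpha_k,\qquad Q(X,Y)=\int_S\omega_X\wedge\omega_Y .$$
The form $\omega_X$ is real when $X\in\cH$. So $Q$ is the complexification of a real symmetric form on $\cH$, and
\begin{equation}\label{rank}
\rk Q\leq h^{1,1}.
\end{equation}
If $e_{jk}$ denote the elementary matrices, the anticommutativity of $1$-forms gives
\begin{equation}\label{cross}
Q(e_{jk},e_{lm})=-Q(e_{jm},e_{lk}).
\end{equation}

We find a good basis by minimizing a determinant, in the manner of Kempf and Ness \cite{KN}.

\begin{lemma}\label{balance}
Assume that every irrational pencil of $S$ has genus $<q/2$. Then the basis of $V$ can be chosen so that $Q(I,X)=q\tr X$ for all $X\in\cH$, and $Q(X,X)\leq0$ for all traceless $X\in\cH$.
\end{lemma}

\begin{proof}
For $w\in H^{1,1}(S)_\bR$ consider the hermitian form $h_w(\alpha,\beta)=w\cdot[i\alpha\wedge\bar\beta]$ on $V$. The form $h_{w_0}$ is positive definite, and we compute eigenvalues and determinants with respect to it. Let $d\geq1$ be the largest integer smaller than $q/2$.

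For $\ell\in\Sigma$ the form $h_\ell$ is positive semidefinite. Its kernel consists of the $\alpha$ with $c(\alpha)\in\bR\ell$. By \eqref{wedge} the wedge product vanishes on this kernel, which therefore has dimension at most $d$. As $\Sigma$ is compact, there is $\epsilon>0$ such that every $h_\ell$ has at least $q-d$ eigenvalues $\geq\epsilon$.

Every point of the hyperboloid $\{w^2=1,\ w\cdot w_0>0\}$ can be written as $w=(\sinh t)\,\ell+e^{-t}w_0$, with $\ell\in\Sigma$ and $t\geq0$. Hence $h_w$ is positive definite, and
$$\det h_w\geq(\epsilon\sinh t)^{q-d}e^{-dt}.$$
The right-hand side tends to infinity with $t$, since $q>2d$. So $\det h_w$ attains its minimum on the hyperboloid at some point $w$.

Take $\alpha_1,\dots,\alpha_q$ orthonormal for this $h_w$, so that $w\cdot[\omega_X]=\tr X$. For every $u\in w^\perp$, the derivative of $\log\det h_w$ in the direction $u$ is
$$0=\sum_j h_u(\alpha_j,\alpha_j)=u\cdot[\omega_I].$$
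Thus $[\omega_I]$ is a multiple of $w$, and $w\cdot[\omega_I]=q$ gives $[\omega_I]=qw$. This proves the first assertion. The second follows from the Hodge index theorem, because $[\omega_X]\in w^\perp$ when $\tr X=0$.
\end{proof}

The conclusion of Lemma \ref{balance} is preserved by unitary changes of basis.

In local coordinates write $\alpha_j=E_{1j}dz_1+E_{2j}dz_2$, where $E$ is a holomorphic $2\times q$ matrix. Let $S^0\subset S$ be the Zariski open set where $E$ has rank $2$. Under the hypothesis of Lemma \ref{balance} it is not empty, since $\int_S\omega_I^2=q^2$. For $x\in S^0$ let $W(x)\subset\bC^q$ be the image of the adjoint matrix $E^*$. It does not depend on the coordinates, and
\begin{equation}\label{proj}
P_{W(x)}=E^*(EE^*)^{-1}E.
\end{equation}

\begin{lemma}\label{gauss}
If $S^0\neq\emptyset$, then $\omega_I^2$ is a positive volume form on $S^0$, and for $X\in\cH$
$$Q(X,X)=\int_{S^0}\det (X_{W(x)})\;\omega_I^2 .$$
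\end{lemma}

\begin{proof}
We have $\omega_X=i\sum_{k,l} (EXE^*)_{kl}\,dz_k\wedge d\bar z_l$, hence
$$\omega_X^2=2\det(EXE^*)\,(i\,dz_1\wedge d\bar z_1)\wedge(i\,dz_2\wedge d\bar z_2).$$
The columns of $E^*(EE^*)^{-1/2}$ are an orthonormal basis of $W(x)$. Therefore $\det X_{W(x)}=\det(EXE^*)/\det(EE^*)$. Finally, $S\setminus S^0$ has measure zero.
\end{proof}

\section{Proof of Proposition \ref{linear} and Theorem \ref{main}}\label{proofs}

We write $\Tr$ for the trace of an operator on a space of matrices. Given a $2$-plane $W$, let $F$ be a $q\times2$ matrix whose columns are an orthonormal basis of $W$. Put $P=P_W=FF^*$. Let $\sigma_1,\sigma_2,\sigma_3$ be the images of the three Pauli matrices under $Y\mapsto FYF^*$.

The matrices $P,\sigma_1,\sigma_2,\sigma_3$ form an orthogonal basis of the hermitian matrices supported on $W$, and each has squared norm $2$. For $X\in\cH$ we have
\begin{equation}\label{det}
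\det X_W=\frac14\Big(\langle X,P\rangle^2-\sum_{k=1}^3\langle X,\sigma_k\rangle^2\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{linear}]
The total mass of $\mu$ is $Q(I,I)=q^2$. By \eqref{det}, every self-adjoint operator $R$ on $\cH$ satisfies
\begin{equation}\label{trace}
\Tr(RQ)=\frac14\int\Big(\langle RP,P\rangle-\sum_{k}\langle R\sigma_k,\sigma_k\rangle\Big)d\mu(W).
\end{equation}
Taking $R$ to be the identity gives $\Tr Q=\frac14(2-6)q^2=-q^2$.

Let $X=FYF^*$ be supported on $W$, and let $W'$ be another plane, with orthonormal frame $F'$. Then $\det X_{W'}=|\det(F^*F')|^2\det Y$. Integrating over $W'$ we get $Q(X,X)=(\det Y)\,Q(P,P)$. In particular, for every plane $W$,
\begin{equation}\label{pauli}
Q(\sigma_k,\sigma_k)=-Q(P,P).
\end{equation}
Now \eqref{trace} with $R=Q$ reads
$$\Tr Q^2=\int Q(P,P)\,d\mu=4q^2-\int G(P,P)\,d\mu .$$

By hypothesis $I$ is an eigenvector of $Q$ with eigenvalue $q$, and $GI=0$. On the traceless matrices $G=-Q$. So $G$ is positive semidefinite, $\rk Q=1+\rk G$, and
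$$\Tr G=q-\Tr Q=q(q+1),$$
$$\Tr G^2=\Tr Q^2-q^2=3q^2-\int G(P,P)\,d\mu\leq3q^2 .$$
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $G$ gives
$$\rk G\geq\frac{(\Tr G)^2}{\Tr G^2}\geq\frac{(q+1)^2}{3}.$$

If equality holds throughout, all these eigenvalues are equal to $\Tr G^2/\Tr G=3q/(q+1)$, and $G(P,P)=0$ almost everywhere. Since $G$ is semidefinite, $G(P,P)=0$ means $GP=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ has a pencil of genus $q/2$, then \eqref{ltyz} gives the stronger bound $h^{1,1}-2q\geq\frac12(q-2)^2$. Otherwise choose a basis as in Lemma \ref{balance}. By Lemma \ref{gauss}, Proposition \ref{linear} applies, with $\mu$ the image of $\omega_I^2$ under $x\mapsto W(x)$. With \eqref{rank} we obtain
$$h^{1,1}\geq1+\frac{(q+1)^2}3 .$$

Suppose that equality holds. Then $3$ divides $q+1$, we have $G^2=\frac{3q}{q+1}G$, and by continuity $GP_{W(x)}=0$ for all $x\in S^0$. We extend $G$ to complex matrices, linearly as an operator and bilinearly as a form.

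Fix $y\in S^0$, and put $W=W(y)$, $P=P_W$ and $n=q-2$. After a unitary change of basis, $W$ is spanned by the first two coordinate vectors. Let $\mathcal B$ be the $2n$-dimensional complex space with orthonormal basis $e_{kj}$, $k\leq2<j$. On $\mathcal B$ consider the hermitian form
$$\Gamma(N,N')=G(N,N'^*)=-Q(N,N'^*).$$
We bound the dimension $m$ of its kernel from both sides.

\smallskip
\emph{Lower bound.} The forms $\alpha_3,\dots,\alpha_q$ vanish at $y$, and there are coordinates centred at $y$ with $\alpha_1=dz_1$ and $\alpha_2=dz_2$. So $E(z)=\big(I_2\ \ Z(z)\big)$ with $Z(0)=0$. Near $(0,0)$ the matrix
$$P(z,z')=E(z')^*\big(E(z)E(z')^*\big)^{-1}E(z)$$
is holomorphic in $z$ and antiholomorphic in $z'$. By \eqref{proj}, $GP(z,z')$ vanishes for $z=z'$, and hence identically. In particular $G$ annihilates the matrices
$$P(z,0)-P(0,0)=\begin{pmatrix}0&Z(z)\\0&0\end{pmatrix}\in\mathcal B .$$
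Their span has the same dimension as the space $L$ of germs of functions spanned by the entries of $Z$. Thus $m\geq\dim L$.

The space $L\,dz_1\oplus L\,dz_2$ contains the $n$ independent closed forms $\alpha_3,\dots,\alpha_q$. It also contains a form that is not closed. Indeed, a nonzero $f\in L$ vanishes at the origin and so is not constant, and then $f\,dz_1$ and $f\,dz_2$ cannot both be closed. Hence $2\dim L\geq n+1$, and
\begin{equation}\label{lower}
m\geq\frac{q-1}2 .
\end{equation}

\smallskip
\emph{Upper bound.} By \eqref{cross} we have $\Gamma(e_{kj},e_{k'j'})=Q(e_{kk'},e_{j'j})$. Since $GP=0$, it follows that
$$\Tr\Gamma=Q(P,I-P)=2n .$$
It also follows that
$$\Tr\Gamma^2=\sum_{k,k'\leq2<j,j'}|Q(e_{kk'},e_{j'j})|^2=\sum_{X,Y}Q(X,Y)^2,$$
where $X$ and $Y$ run through orthonormal bases of the hermitian matrices supported on $W$ and on $W^\perp$ respectively.

For $X=P/\sqrt2$ we have $Q(X,Y)=\sqrt2\tr Y$, and the sum over $Y$ is $2n$. For $X=\sigma_k/\sqrt2$ we have $Q(X,Y)=-\langle GX,Y\rangle$. In this case \eqref{pauli} gives $\langle GX,X\rangle=\frac12Q(P,P)=2$, and therefore $\|GX\|^2=6q/(q+1)$. As $X$ is orthogonal to all the $Y$, Bessel's inequality yields
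$$\sum_YQ(X,Y)^2\leq\frac{6q}{q+1}-4=\frac{2n}{q+1}.$$
Altogether $\Tr\Gamma^2\leq2n(q+4)/(q+1)$. Hence
$$\rk\Gamma\geq\frac{(\Tr\Gamma)^2}{\Tr\Gamma^2}\geq\frac{2n(q+1)}{q+4},$$
that is,
\begin{equation}\label{upper}
m\leq\frac{6(q-2)}{q+4}.
\end{equation}

Together, \eqref{lower} and \eqref{upper} give $(q-4)(q-5)\leq0$. Since $3$ divides $q+1$, we must have $q=5$ and $h^{1,1}=13$. If $S$ has a pencil of genus $2$, then $h^{1,1}\geq14$ by \eqref{ltyz}. If it has none, then $h^{1,1}\geq17$ by Proposition \ref{sphere}. This contradiction shows that the inequality is strict.
\end{proof}

\section{A ball quotient with $q=10$}\label{ball}

The surface below is a free quotient of Hirzebruch's $(\bZ/5)^5$-cover attached to the complete quadrilateral \cite{Hi}. Such quotients were studied by Ishida \cite{Is} and by Bauer and Catanese \cite{BC}, and we claim no novelty for the surface itself. We give a direct construction in order to verify the properties we need.

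\begin{proof}[Proof of Theorem \ref{example}]
Let $T$ be the blow-up of $\bP^1\times\bP^1$, with coordinates $(x,y)$, at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. It is the del Pezzo surface of degree $5$. Let $D$ be the sum of the exceptional curves $E_0,E_1,E_\infty$ and of the strict transforms of the curves $x=0,1,\infty$, $\ y=0,1,\infty$ and $x=y$. Then $D\sim-2K_T$ has simple normal crossings. Each of its ten components meets three others, so $D$ has $15$ nodes. The Euler numbers of $T\setminus D$ and of the smooth locus of $D$ are $2$ and $-10$.

Put
$$t_1=x,\quad t_2=y,\quad t_3=\frac xy,\quad t_4=\frac{x-1}{y-1},\quad t_5=\frac{x(y-1)}{y(x-1)},$$
and $f_j=t_j(t_j-1)^{m_j}$, where $(m_1,\dots,m_5)=(2,1,3,1,1)$. Up to sign, the $f_j$ are monomials in $x,\ x-1,\ y,\ y-1,\ x-y$, with exponent vectors
\begin{gather*}
(1,2,0,0,0),\quad(0,0,1,1,0),\quad(1,0,-4,0,3),\\
(0,1,0,-2,1),\quad(1,-2,-2,1,1).
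\end{gather*}
Modulo fifth powers, $f_1,f_2,f_3$ are therefore independent, and
\begin{equation}\label{relations}
f_4\equiv f_1^3f_2^3f_3^2,\qquad f_5\equiv f_1^4f_2f_3^2 .
\end{equation}

Let $\pi\colon S\to T$ be the normalization of $T$ in the field obtained by adjoining fifth roots of $f_1,f_2,f_3$. This is a Galois cover with group $A=(\bZ/5)^3$, unramified outside $D$. The orders of $(f_1,f_2,f_3)$ along the components of $D$, modulo $5$, are
$$
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
x=0:&(1,0,1)&y=0:&(0,1,1)&E_0:&(1,1,0)\\
x=1:&(2,0,0)&y=1:&(0,1,0)&E_1:&(2,1,3)\\
x=\infty:&(2,0,1)&y=\infty:&(0,3,1)&E_\infty:&(2,3,0)\\
x=y:&(0,0,3).&&&&
\end{array}
$$
Any two of these vectors are linearly independent over $\bZ/5$. So $\pi$ is locally of the form $(u,v)\mapsto(u^5,v)$ over the smooth points of $D$, and of the form $(u,v)\mapsto(u^5,v^5)$ over the nodes. Thus $S$ is smooth, and $K_S\equiv\pi^*(K_T+\frac45D)\equiv-\frac35\pi^*K_T$ is ample. We find
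$$K_S^2=125\cdot\tfrac9{25}\cdot5=225,\qquad c_2=125\cdot2-25\cdot10+5\cdot15=75 .$$
Hence $S$ is a ball quotient by Yau's theorem, $\chi=25$, and by \eqref{euler}
\begin{equation}\label{e25}
h^{1,1}-2q=25 .
\end{equation}

By \eqref{relations}, all five $f_j$ have a fifth root on $S$. So $S$ maps onto each of the smooth curves $C_j$ defined by $z^5=t(t-1)^{m_j}$. These curves are totally ramified over $t=0,1,\infty$ and have genus $2$. Let $V_j\subset V$ be the pull-back of $H^0(C_j,\Omega^1_{C_j})$.

Each nontrivial character of $\bZ/5$ occurs exactly once in $H^1(C_j,\bC)$. Hence $A$ acts on $V_j$ by two distinct nontrivial powers of the character of $f_j^{1/5}$. By \eqref{relations}, the characters of the five roots $f_j^{1/5}$ generate five distinct cyclic groups. So $V'=V_1+\dots+V_5$ is a sum of ten lines with distinct characters, and $q\geq10$.

Suppose that $S$ has a pencil of genus $b>q/2$, and let $U\subset V$ be the space of forms pulled back from its base. For $g\in A$ the spaces $U$ and $g^*U$ share a nonzero form. This form determines the fibres of the pencil, so $g^*U=U$. Consequently $U\cap V'$ is a sum of some of the ten lines above.

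These lines all lie in a single $V_j$, because the wedge product vanishes on $U$ while $dt_j\wedge dt_k\neq0$ for $j\neq k$. Hence $q-b\geq8$, and so $b\geq9$. Then \eqref{ltyz} gives $h^{1,1}-2q\geq112$, contradicting \eqref{e25}.

So $S$ has no pencil of genus $>q/2$. Theorem \ref{main} and \eqref{e25} now give $(q-2)^2<75$. Therefore $q=10$ and $h^{1,1}=45$.
\end{proof}

\section{Applications}\label{appl}

We return to inequality \eqref{cmp}. The link with Theorem \ref{main} is the identity
\begin{equation}\label{compare}
1+\frac{(q+1)^2}3=4q-4+\frac{(q-2)(q-8)}3 .
\end{equation}

We need some standard facts on a relatively minimal fibration $f\colon S\to B$ with fibres of genus $g\geq2$ and base of genus $b$. Put
$$\chi_f=\chi-(g-1)(b-1),\qquad K_f^2=K_S^2-8(g-1)(b-1).$$
Then $c_2\geq4(g-1)(b-1)$ and $\chi_f\geq0$, and $\chi_f=0$ only if $f$ is a fibre bundle \cite[III.11 and III.18]{BHPV}. If $g=2$, then $K_f^2\leq7\chi_f$ by a theorem of Xiao \cite{Xi}.

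\begin{proof}[Proof of Theorem \ref{class}]
The products in (i) have $h^{1,1}=4q-6$, and the surfaces in (ii) have $h^{1,1}=4q-4$. A blow-up increases $h^{1,1}$ by one. It is therefore enough to show that a minimal $S$ with $e:=h^{1,1}-2q\leq2q-4$ is of one of these two kinds.

By Theorem \ref{main} and \eqref{compare}, there is a pencil $f\colon S\to B$ of genus $b>q/2$. In particular $b\geq5$. Put $j=q-b$. If $j\geq3$, then \eqref{ltyz} gives $e\geq4(q-4)>2q-4$. So $j\leq2$ and $e\leq2b$.

Let $g\geq 2$ be the genus of the fibres. From \eqref{euler} and $c_2\geq3\chi$ we get
$$2b\geq e\geq\frac{c_2}3\geq\frac43(g-1)(b-1),$$
which forces $g=2$. Xiao's inequality then gives
$$2(b-1)+2(j-1)=2q-4\geq e=2(b-1)+10\chi_f-K_f^2\geq2(b-1)+3\chi_f .$$
Hence $\chi_f=0$ and $j\in\{1,2\}$.

Thus $f$ is a fibre bundle, and $S=(C\times B')/M$, where $C$ is the fibre and the monodromy group $M\subset\operatorname{Aut}(C)$ acts freely on $B'$. The curve $C/M$ has genus $j$. If $j=2$, then $M$ is trivial and we are in case (i).

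If $j=1$, the Hurwitz formula reads $2=|M|\sum(1-1/r_k)$, where the $r_k\geq2$ are the branching orders. So $|M|\leq4$ and $M$ is abelian. An abelian cover of an elliptic curve cannot have exactly one branch point, so $|M|=2$. This is case (ii).
\end{proof}

Finally, under the original assumption of \cite{CMP} on pencils, at most five numerical cases escape \eqref{cmp}.

\begin{proposition}
Let $S$ be of general type with no irrational pencil of genus $\geq2$. If $h^{1,1}<4q-3$, then $(q,h^{1,1})$ is one of
$$(4,11),\quad(4,12),\quad(6,19),\quad(6,20),\quad(7,24).$$
\end{proposition}

\begin{proof}
For $q\leq2$ we have $h^{1,1}\geq2q+\chi\geq 2q+1\geq4q-3$. For $3\leq q\leq7$ apply Proposition \ref{sphere}. For $q\geq8$ apply Theorem \ref{main} and \eqref{compare}.
\end{proof}

The pair $(4,12)$ is realized by Schoen's surfaces \cite{Sc}. We do not know whether the other four occur.

\begin{thebibliography}{LTYZ}

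\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch, \emph{Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es diff\'erentiables}, Bull. Soc. Math. France 87 (1959), 383--396.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{A volume maximizing canonical surface in 3-space}, Comment. Math. Helv. 83 (2008), 387--406.

\bibitem[CMP]{CMP} A. Causin, M. Mendes Lopes, G. P. Pirola, \emph{The Hodge number $h^{1,1}$ of irregular algebraic surfaces}, arXiv:1402.6357.

\bibitem[CP]{CP} A. Causin, G. P. Pirola, \emph{Hermitian matrices and cohomology of K\"ahler varieties}, Manuscripta Math. 121 (2006), 157--168.

\bibitem[DL]{DL} J. Du, S. Ling, \emph{Algebraic surfaces of general type with $p_g=2q-3$}, arXiv:2612.04806.

\bibitem[HMW]{HMW} T. Heinosaari, L. Mazzarella, M. M. Wolf, \emph{Quantum tomography under prior information}, Comm. Math. Phys. 318 (2013), 355--374.

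\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem[Is]{Is} M.-N. Ishida, \emph{The irregularities of Hirzebruch's examples of surfaces of general type with $c_1^2=3c_2$}, Math. Ann. 262 (1983), 407--420.

\bibitem[KN]{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, in: Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[LP]{LP} R. Lazarsfeld, M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010), 605--633.

\bibitem[LTYZ]{LTYZ} J. Lu, S.-L. Tan, F. Yu, K. Zuo, \emph{A new inequality on the Hodge number $h^{1,1}$ of algebraic surfaces}, arXiv:1303.2749.

\bibitem[Ma]{Ma} K. H. Mayer, \emph{Elliptische Differentialoperatoren und Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen}, Topology 4 (1965), 295--313.

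\bibitem[Sc]{Sc} C. Schoen, \emph{A family of surfaces constructed from genus 2 curves}, Internat. J. Math. 18 (2007), 585--612.

\bibitem[Xi]{Xi} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\end{thebibliography}

\end{document}
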